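\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organization}{Organization of the paper}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\oG}{\overline G}
\newcommand{\oA}{\overline A}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\seq}{\subseteq}

\begin{document}

\title{The absolute diameter of a non-abelian group}
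\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute diameter of a finite group is the largest diameter of its
connected Cayley graphs. Klopsch and Lev showed that it equals
$\sum\lfloor m_i/2\rfloor$ for an abelian group of type
$(m_1,\dots,m_r)$, and they pointed out the lack of such formulae for
non-abelian groups.

We prove that their formula, applied to $G/G'$, is exact for a wide class
of nilpotent groups $G$ of unbounded class and rank, and we find all
extremal generating sets. The class contains every group of order $p^n$
with $p\ge n^C$, where $C$ is an absolute constant. For an arbitrary
finite group we prove the formula up to an additive error. If $G$ has no
proper subgroup of index at most $(\log|G|)^C$, this error is polynomial
in $\log|G|$ and the diameters of the non-abelian composition factors
of $G$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

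Suppose that a finite group $G$ is generated by a set $A$, and put
$A^\pm:=A\cup A^{-1}\cup\{1\}$. The \emph{length} $l_A(g)$ of $g\in G$ is
the least number of factors from $A^\pm$ with product $g$. We write
$$
\diam_A(G):=\max_{g\in G}l_A(g),\qquad
\diam(G):=\max_{\langle A\rangle=G}\diam_A(G),
$$
and call the second quantity the \emph{absolute diameter} of $G$. Klopsch
and Lev \cite{KL} posed two problems.
\begin{itemize}
\item[\textbf{P1.}] Find $\diam(G)$, together with the generating sets
  which attain it.
\item[\textbf{P2.}] Find the largest size $\s_\rho(G)$ of a generating
  set $A$ with $\diam_A(G)\ge\rho$. (If there is no such set, then
  $\s_\rho(G):=0$.)
\end{itemize}
They solved the first problem for abelian groups, and remarked that no
comparable formula seemed to be available for any infinite family of
non-abelian groups.

Their solution gives a lower bound for every group. Let $\oG:=G/G'$ have
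type $(m_1,\dots,m_r)$, which means that
$\oG\cong\Z_{m_1}\oplus\dots\oplus\Z_{m_r}$ with
$1\ne m_1\mid\dots\mid m_r$. Lifting generating sets from $\oG$, we get
\begin{equation}\label{e:lower}
  \diam(G)\ge\diam(\oG)=\sum_{i=1}^r\lfloor m_i/2\rfloor .
\end{equation}
The obvious way to reach an element of $G$ is to go to its $G'$-coset
first and then to move within that coset. The second stage can be
expensive: in the Heisenberg group modulo $p$ it takes about $\sqrt p$
steps. We show that it can usually be dispensed with. The letters spent in
the first stage can be \emph{rearranged} to give any prescribed element of
the coset.

As a result, \eqref{e:lower} is an equality for every nilpotent group
whose order has no prime divisor below $(\log|G|)^C$, and P1 can be solved
completely for these groups (Theorems~\ref{t:exact} and~\ref{t:extremal}).
For all finite groups we bound the difference between the two sides of
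\eqref{e:lower} (Theorem~\ref{t:all}), and we compare P2 with its abelian
counterpart (Corollary~\ref{c:P2}).

\begin{remark}
We obtain no new bound for simple groups. Their diameters enter our error
term, and Babai's conjecture is not settled here. The classification of
finite simple groups is used only for the groups of large degree defined
below. We have made no attempt to optimize exponents.
\end{remark}

\begin{organization}
Section~\ref{s:results} states the results, and Section~\ref{s:context}
compares them with earlier work. Section~\ref{s:aux} records the tools we
use. The commutator subgroup is studied in Sections~\ref{s:I}
to~\ref{s:III}, rearrangements in Section~\ref{s:rearr}, and the absolute
diameter in Section~\ref{s:abs}.
\end{organization}

\begin{notation}
Throughout, $G$ is a finite group of order at least $3$, and
$L:=\lceil\log_2|G|\rceil\ge2$. Bars denote images in $\oG$, which is
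written additively and has type $(m_1,\dots,m_r)$. We put $g^x:=x^{-1}gx$
and $Z^B:=\{z^x\colon z\in Z,\ x\in B\}$. A \emph{character} is a
homomorphism to $\T:=\R/\Z$. On $\T$ we let $\|\cdot\|$ be the distance to
zero, and on $\T^n$ and $\R^n$ we use the maximum norm. A primitive $n$th
root of unity is denoted by $\zeta_n$, and Euler's function by $\phi$. The
letter $C$ stands for a sufficiently large absolute constant, not always
the same one.
\end{notation}

\section{Summary of results}\label{s:results}

\subsection{The error term}

Two features of a group can make its diameter large without being visible
in $\oG$: non-abelian composition factors, and sections which resemble
dihedral groups. We measure them as follows.

Let $R$ be the soluble radical of $G$ and $E$ the last term of its derived
series, and put
$$
\Delta:=1+\diam\big(E/(E\cap R)\big).
$$
Thus $\Delta=1$ if $G$ is soluble.

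Let $a$ be an automorphism of a finite abelian group. An $a$-invariant
section of this group is \emph{cyclotomic of level $n\ge2$} if it is
isomorphic to a quotient of $\Z[\zeta_n]$, with $a$ acting as $\zeta_n$.
We put
$$
\beta:=\max|M|^{1/\phi(n)},
$$
where $M$ runs over the cyclotomic sections, of all levels $n$, of the
groups $H/H'$ with $H\trianglelefteq G$, with respect to conjugation by
elements of $G$.

Finally, we say that $G$ has \emph{large degree} if all its proper
subgroups have index greater than $L^{C_0}$, where $C_0\ge2$ is the
absolute constant of Lemma~\ref{l:degree}. Our error term is a power of
$$
\Theta:=\begin{cases}
  L\Delta&\text{if $G$ has large degree,}\\
  L\Delta\beta&\text{otherwise.}
\end{cases}
$$
This quantity is easy to estimate.

\begin{proposition}\label{p:theta}
Let $p$ be the least prime divisor of $|G|$.
\begin{itemize}
\item[(i)] We have $\beta\le|G|^{1/(p-1)}$. In particular, $\beta\le2$ if
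  $p>L$.
\item[(ii)] If $G$ is nilpotent of class $c$, then
  $\beta\le p^{c/(p-1)}\le2^c$.
\item[(iii)] If $G$ is insoluble and has large degree, then
  $\Delta\le L^C\max\diam(T)$, the maximum being taken over the
  non-abelian composition factors $T$ of $G$.
\end{itemize}
\end{proposition}

\subsection{The absolute diameter}

\begin{theorem}\label{t:all}
For every finite group $G$ we have
$$
0\le\diam(G)-\sum_{i=1}^r\lfloor m_i/2\rfloor\le\Theta^C .
$$
\end{theorem}

For soluble groups with no prime divisor up to $L$, and for soluble groups
of large degree, this determines $\diam(G)$ to within $L^C$. For nilpotent
groups the error disappears.

\begin{theorem}\label{t:exact}
Suppose that $G\ne G'$ and $m_1\ge\Theta^C$. Then
$$
\diam(G)=\sum_{i=1}^r\lfloor m_i/2\rfloor
$$
if and only if $G$ is nilpotent.
\end{theorem}

As in \cite{KL}, a generating set $\{b_1,\dots,b_r\}$ of $\oG$ is
\emph{standard} if $\oG=\langle b_1\rangle\oplus\dots\oplus\langle
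b_r\rangle$ and each $b_i$ has order $m_i$.

\begin{theorem}\label{t:extremal}
Suppose that $G$ is nilpotent and $m_1\ge\Theta^C$. For $A\seq G$ the
following are equivalent:
\begin{itemize}
\item[(i)] $A$ generates $G$ and $\diam_A(G)=\diam(G)$;
\item[(ii)] $\oA{}^\pm=B^\pm$ for a standard generating set $B$ of $\oG$.
\end{itemize}
In particular, $\s_\rho(G)=(2r+1)|G'|$ for $\rho=\diam(G)$.
\end{theorem}

Proposition~\ref{p:theta}\,(ii) makes the hypothesis explicit, and gives
at once

\begin{corollary}\label{c:p}
The formula of Theorem~\ref{t:exact} and the conclusion of
Theorem~\ref{t:extremal} hold for
\begin{itemize}
\item[(i)] every non-abelian group of order $p^n$, where $p\ge n^C$ is
  prime;
\item[(ii)] every nilpotent group whose order has no prime divisor below
  $L^C$;
\item[(iii)] every nilpotent group of class $c$ with $m_1\ge(2^cL)^C$.
\end{itemize}
\end{corollary}

For instance, the group of unitriangular $n\times n$ matrices over $\Z_m$
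has absolute diameter $(n-1)\lfloor m/2\rfloor$ if $m\ge2^{Cn}$, and also
if $m\ge n^C$ is prime. The next examples show that the shape of our
hypotheses cannot be improved.

\begin{example}\label{x:sharp}
\textup{(i)} For every odd prime $p$, inequality \eqref{e:lower} is strict
for some $p$-group with $p\ge L/3$.

\textup{(ii)} If $m<2^c$ is even, then \eqref{e:lower} is strict for some
nilpotent group of class $c$ with $\oG$ of type $(m,m)$.

\textup{(iii)} For primes $p\mid q-1$, the Frobenius group
$\Z_q\rtimes\Z_p$ has absolute diameter at least $(q^{1/p}-1)/2$. If
$p=o(L/\log L)$, this exceeds every fixed power of $L$, whereas
$\diam(\oG)\le p$.
\end{example}

\subsection{Individual generating sets}

\begin{theorem}\label{t:each}
Let $A$ generate $G$, and put $d:=\diam_{\oA}(\oG)$. Then
$l_A(g)\le\Theta^C(1+\sqrt d\,)$ for every $g\in G'$. Hence
$$
d\le\diam_A(G)\le d+\Theta^C(1+\sqrt d\,).
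$$
\end{theorem}

Passing between generating sets of $G$ and of $\oG$ by taking images and
full pre-images, we deduce

\begin{corollary}\label{c:P2}
If $\rho'\le\rho-\Theta^C\sqrt\rho$, where $\rho$ and $\rho'$ are positive
integers, then
$$
|G'|\,\s_\rho(\oG)\le\s_\rho(G)\le|G'|\,\s_{\rho'}(\oG).
$$
\end{corollary}

The square root is absent from Theorems~\ref{t:all} and~\ref{t:exact}
because of our last result. Given generators $a_1,\dots,a_s$ of $G$ and
positive integers $N_1,\dots,N_s$, we put $N:=\min N_i$ and define the
\emph{weighted diameter} of $\oG$ by
\begin{equation}\label{e:W}
  W:=\max_{x\in\oG}\ \min\Big\{\sum_{i=1}^s\frac{|\lam_i|}{N_i}\colon
  \lam_i\in\Z,\ x=\sum_{i=1}^s\lam_i\bar a_i\Big\}.
\end{equation}

\begin{theorem}\label{t:rearr}
Suppose that $a_1,\dots,a_s$ are distinct and generate $G$, and that
$N\ge\Theta^C(1+W)$. Then the values of the words obtained by permuting
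the letters of $a_1^{N_1}\dotsm a_s^{N_s}$ fill a coset of $G'$.
\end{theorem}

\section{Context and motivation}\label{s:context}

Earlier work on diameters of non-abelian groups concerns mostly their
order of magnitude. Three lines of research are close to ours.

\smallskip\noindent(i) \emph{Nilpotent groups.}\quad Breuillard and
Tointon \cite[Lemma~4.11]{BT} and El-Baz and Pagano \cite{EP} showed that
the commutator subgroup of a nilpotent group has length $O(\sqrt d\,)$.
Their constants depend on the class and on the number of generators; this
dependence is quantified by Hermon, Huang, and Salez \cite{HHS}.
Theorem~\ref{t:each} extends the estimate to all finite groups, and its
square root comes from the same source as theirs, the bilinearity of
commutators. The closest exact result we know of is in \cite{U}, where the
value $(n-1)\lfloor m/2\rfloor$ is obtained for the unitriangular group
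with its elementary generators, when $m$ is large in terms of $n$.
Theorem~\ref{t:exact} deals with all generating sets of a general
nilpotent group.

\smallskip\noindent(ii) \emph{General upper bounds.}\quad Eberhard, Maini,
Sabatini, and Tracey \cite{EMST} bound the absolute diameter of an
arbitrary finite group. For soluble $G$ their bound is $e\,L^{O(1)}$,
where $e$ is the largest exponent of an abelian normal section. Since $e$
is at least the exponent of $\oG$, such a bound can match \eqref{e:lower}
only up to a polylogarithmic \emph{factor}. The error in
Theorem~\ref{t:all} is additive and does not involve $e$.

\smallskip\noindent(iii) \emph{Babai's conjecture.}\quad This conjecture
\cite{BS} asserts that $\diam(T)\le(\log|T|)^C$ for non-abelian finite
simple groups $T$. A polylogarithmic bound is known for groups of Lie type
of bounded rank \cite{BGT,PS}. Sabatini \cite{Sa} extended it to groups
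whose non-trivial representations have degree at least $|G|^\delta$, for
fixed $\delta>0$. By Theorem~\ref{t:all} and Proposition~\ref{p:theta}, it
holds for all perfect groups of large degree whose non-abelian composition
factors have bounded rank. Moreover, Babai's conjecture implies that
\eqref{e:lower} is accurate to within $L^C$ for \emph{every} group of
large degree.

\smallskip
Several ideas in our proofs are borrowed. The descent along the derived
series by short commutators and their short conjugates is taken from
\cite{EMST}, where it is traced back to Milnor. Lifting a sequence of
small residues to a linear recurrence, and then applying a bound of Lehmer
type, is a method of Konyagin \cite{Ko}. Comparing roots with their powers
of prime exponent is familiar from Dobrowolski's work \cite{Do}. The proof
of Theorem~\ref{t:rearr} is a quantitative form of the classical fact that
cancellative semigroups of subexponential growth satisfy Ore's condition.
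The local modifications used for Theorem~\ref{t:extremal} are those of
\cite[Section~5]{KL}.

The main new step is Lemma~\ref{l:short}. The derived series can have
about $\log L$ terms, so losing a power of $L$ at each of them would be
fatal. The lemma allows us to pass from a small character to a small
\emph{invariant} character with no loss at all.

\section{Auxiliary results}\label{s:aux}

We begin with two elementary facts. When a generating set of $G$ has been
fixed, $B_j$ denotes the set of elements of length at most $j$.

\begin{lemma}\label{l:chain}
Let $G$ act by automorphisms on a group $H$ of order at most $2^L$, and
let $Z\seq H$. Then the images of $Z$ under the elements of $B_L$ generate
a $G$-invariant subgroup.
\end{lemma}

\begin{proof}
The subgroups generated by the images under $B_0,B_1,\dots$ form a chain
with at most $L$ strict inclusions. As soon as two consecutive terms
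agree, they are invariant and the chain is stationary.
\end{proof}

\begin{lemma}\label{l:cover}
Let $M$ be an abelian group of order at most $2^L$, let $Y\seq M$, and let
$\eps>0$. Suppose that for every non-zero character $\xi$ of $M$ there is
$y\in Y$ with $\|\xi(y)\|>\eps$. Then
$\diam_Y(M)\le\lceil L^4/\eps^2\rceil$.
\end{lemma}

\begin{proof}
We may assume that $M\ne0$. Let $Y_*\seq Y$ be maximal subject to having
distinct subset sums. Then $|Y_*|\le L$, and every element of $Y$ is a
combination of $Y_*$ with coefficients $0,\pm1$. So every $\xi\ne0$
satisfies $\|\xi(y)\|>\eps/L$ for some $y\in Y_*$. Consider the random
walk which stays put with probability $1/2$, and otherwise adds or
subtracts a random element of $Y_*$. Its Fourier coefficient at $\xi\ne0$
is
$$
1-|Y_*|^{-1}\sum_{y\in Y_*}\sin^2(\pi\xi(y)),
$$
which lies between $0$ and $1-4\eps^2/L^3$. After $\lceil
L^4/\eps^2\rceil$ steps these coefficients are at most $e^{-4L}<1/|M|$, so
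every element has positive probability.
\end{proof}

Next we quote three theorems.

\begin{theorem}[Blanksby and Montgomery, \cite{BM}]\label{t:BM}
A non-zero algebraic integer of degree $n$ whose conjugates all have
modulus at most $1+(30n^2\log6n)^{-1}$ is a root of unity.
\end{theorem}

\begin{theorem}[Glasby, \cite{Gl}]\label{t:Gl}
A soluble group of order at most $2^L$ has derived length at most
$3\log_2L+9$.
\end{theorem}

\begin{theorem}[Dona, {\cite[Theorem~1.1]{Dona}}]\label{t:Dona}
A direct product of non-abelian simple groups $T_i$, of total order at
most $2^L$, has absolute diameter at most $L^C\max\diam(T_i)$.
\end{theorem}

Finally, we collect some standard information on simple groups; see
\cite[Chapter~5]{KLi} for their orders and outer automorphism groups.

\begin{lemma}\label{l:simple}
Let $T$ be a non-abelian finite simple group. Then
$|{\rm Out}(T)|\le(\log_2|T|)^C$. If $T$ is of Lie type and sufficiently
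large, then for some prime power $Q$ the following hold:
\begin{itemize}
\item[(i)] $T$ has a proper subgroup of index at most $Q^C$;
\item[(ii)] $T$ contains a copy $X$ of the additive group of $\F_Q$, and
  an element $t$ which acts on $X$ as multiplication by a scalar of order
  at least $(Q-1)/2$.
\end{itemize}
\end{lemma}

To see (i) and (ii), let $T$ have untwisted rank $n$ and field parameter
$q$. If $n\le8$, then $|T|\le q^{248}$, and $T$ contains
${\rm SL}_2(q)$, ${\rm PSL}_2(q)$, or ${}^2B_2(q)$. We take $Q=q$ and find
$X$ and $t$ in a Borel subgroup of this subgroup. If $n>8$, then $T$ is
classical, and the stabilizer of a point of its natural module has index
at most $q^{Cn}$. It contains a central quotient of ${\rm SL}_{m+2}(q)$
for some $m\ge n/4$, and hence contains ${\rm AGL}_1(q^m)$. We take
$Q=q^m$.

\section{The commutator subgroup, I: Shortest vectors}\label{s:I}

This section concerns a single automorphism of an abelian group. We show
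that if it keeps a vector nearly shortest for a long time, then it fixes
that vector, unless there is a large cyclotomic section.

\begin{lemma}\label{l:short}
Let $L\ge2$ and $b\ge1$ be integers, put $J:=L^{15}$, and let
$0<\mu\le1/(bL^{13})$. Let $U\le\T^n$ be a group of order at most $2^L$
whose non-zero elements have norm at least $\mu$. Suppose that $a$ is an
automorphism of $U$, and that $0\ne u\in U$ satisfies $\|a^tu\|\le2\mu$
for $0\le t\le J$.
\begin{itemize}
\item[(i)] We have $P(a)u=0$ for a product $P$ of cyclotomic polynomials
  with $\deg P\le L$.
\item[(ii)] If for every $o\ge2$ the cyclotomic sections of $U$ of level
  $o$ have order at most $b^{\phi(o)}$, then $au=u$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $h\ge1$, two of the $2^{L+1}$ subset sums of
$u,a^hu,\dots,a^{Lh}u$ coincide. Hence $f_h(a^h)u=0$ for a monic
polynomial $f_h$ of degree at most $L$, with coefficients $0,\pm1$ and
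with $f_h(0)\ne0$.

\smallskip\noindent\emph{Step 1: lifting to a lattice.} For $0\le t\le J$
let $v_t\in\R^n$ be the lift of $a^tu$ of norm at most $2\mu$. As
$2\mu(L+1)<1$, these vectors satisfy the linear recurrence with
characteristic polynomial $f_1$. We use the recurrence to extend them to a
sequence $v=(v_t)_{t\ge0}$. Its terms are rational vectors, and $v_t$
lifts $a^tu$ for all $t$.

Let $X$ be the shift operator on sequences. The minimal polynomial $P$ of
$X$ on $v$ is a monic rational divisor of $f_1$. So $P\in\Z[X]$, and
$k:=\deg P$ lies between $1$ and $L$. The module
$\Lambda:=\Z[X]v\cong\Z[X]/(P)$ is a lattice in the $k$-dimensional space
$\R[X]v$. We equip this space with the norm
$\|w\|:=\max_{t<L}\|w_t\|$, so that
$$
\|X^tv\|\le2\mu\qquad(0\le t\le J-L).
$$
For $w\in\Lambda$ let $\pi(w)\in U$ be the class of $w_0$. Then $w_t$
lifts $a^t\pi(w)$. If $\pi(w)\ne0$ we have $\|w\|\ge\mu$, and if
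$\pi(w)=0$ then all $w_t$ are integral. Thus for $0\ne w\in\Lambda$,
\begin{equation}\label{e:min}
  \|w\|\ge\mu,\qquad\text{and}\qquad\|w\|\ge1\ \text{ if }\ \pi(w)=0 .
\end{equation}

Fix a prime $h$ between $L^{12}$ and $2L^{12}$, and note that $hL\le J-L$.
By \eqref{e:min} we have $f_h(X^h)v=0$, so $P$ divides $f_h(X^h)$. The
roots of $f_h$ are non-zero and have modulus less than $2$. Therefore the
roots of $P$ are non-zero algebraic integers of degree at most $L$ and
modulus less than $2^{1/h}\le1+L^{-12}$. Theorem~\ref{t:BM} now gives (i).

For (ii), write $P=(X-1)^eQ$ with $Q(1)\ne0$. We shall count in two ways
to show that $k=e=1$.

\smallskip\noindent\emph{Step 2: counting in $U$.} Put $U_0:=\Z[a]u$ and
$U_1:=(a-1)^eU_0$. The module $U_1$ is cyclic and is annihilated by
$Q(a)$. The irreducible factors of $Q$ therefore give a series of $U_1$
whose factors are cyclotomic sections, and so $|U_1|\le b^{k-e}$.

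Let $B:=bL^{10}$, and consider the $B^k$ elements
$$
\sum_{t<k}c_ta^tu\qquad(c_t\in\Z,\ 0\le c_t<B).
$$
They are distinct by \eqref{e:min}, because $2kB\mu<1$. Modulo $U_1$, such
an element is determined by the integers $\sum_tc_t\binom tj$ with
$0\le j<e$. The $j$th of these is non-negative and less than $BL^{j+1}$.
Hence $B^k\le b^{k-e}B^eL^{e(e+1)/2}$, that is,
\begin{equation}\label{e:countA}
  k\le e+e(e+1)/20 .
\end{equation}

\smallskip\noindent\emph{Step 3: counting in $\Lambda$.} Let
$\alpha_1,\dots,\alpha_k$ be the roots of $P$, with multiplicity. With
respect to the basis $(X^tv)_{t<k}$ of $\Lambda$, the vectors
$(X^{ht}v)_{t<k}$ have determinant
$$
\delta=\prod_{i<j}\big(\alpha_i^{h-1}+\alpha_i^{h-2}\alpha_j+\dots
 +\alpha_j^{h-1}\big).
$$
Indeed, for a polynomial with distinct roots this is a quotient of two
Vandermonde determinants, and both sides are polynomials in the roots.

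The orders of the $\alpha_i$ have no prime divisor exceeding $L+1$, so
they are coprime to $h$. Thus all factors of the product are non-zero
algebraic integers. At least $\binom e2$ of them equal $h$, whence
$|\delta|\ge h^{\binom e2}$.

On the other hand, $|\delta|$ is the number of points of $\Lambda$ in the
half-open parallelepiped spanned by the vectors $X^{ht}v$. These points
have norm at most $2k\mu$, and their mutual distances are at least $\mu$.
Comparing volumes, we get $|\delta|\le(4k+1)^k\le L^{4k}$. Consequently,
\begin{equation}\label{e:countB}
  3e(e-1)\le2k .
\end{equation}

Inequalities \eqref{e:countA} and \eqref{e:countB} are incompatible if
$e\ge2$. As $k\ge1$, it follows from \eqref{e:countA} that $k=e=1$. So
$P=X-1$ and $au=u$.
\end{proof}

\section{The commutator subgroup, II: Groups of large degree}\label{s:II}

A group of large degree may well have large cyclotomic sections. The next
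lemma will show that they do not arise in the situation of
Lemma~\ref{l:short}.

\begin{lemma}\label{l:degree}
There is an absolute constant $C_0\ge2$ with the following property.
Suppose that $G$ has no proper subgroup of index at most $L^{C_0}$.
\begin{itemize}
\item[(i)] The group $G/R$ is a direct product of non-abelian simple
  groups. In particular, $G/R\cong E/(E\cap R)$.
\item[(ii)] Let $V$ be an irreducible $G$-module of dimension at most $L$
  over an algebraically closed field $\F$ of characteristic $p>0$. Let $S$
  be a generating set of $G$ which meets every coset of $R$. If all
  eigenvalues of all elements of $S$ on $V$ have order at most $2L^2$,
  then $V$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
We use repeatedly that $G$ acts trivially on every set of size at most
$L^{C_0}$.

(i) The socle of $G/R$ is a product of at most $L$ non-abelian simple
groups, and its centralizer is trivial. The group $G$ normalizes each
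factor, and by Lemma~\ref{l:simple} it induces only inner automorphisms on
it. Hence $G/R$ equals its socle. It is perfect, so $G=ER$.

(ii) Let $G_1$ and $R_1$ be the images of $G$ and $R$ in ${\rm GL}(V)$,
and let $Z$ be the group of scalars in $G_1$. An abelian normal subgroup
of $G_1$ has at most $L$ weight spaces, which are permuted transitively.
So it lies in $Z$.

We claim that $R_1\le Z$. Otherwise $G_1/Z$ has an abelian minimal normal
subgroup $H/Z$. The centre of $H$ is $Z$, so elements $x$ from distinct
cosets of $Z$ in $H$ define distinct homomorphisms $y\mapsto[x,y]$ from
$H$ to $Z$. Such elements are eigenvectors, with distinct weights, for the
action of $H$ on $\End(V)$. Hence $|H/Z|\le L^2$, and $G$ acts trivially
on $H/Z$. By minimality $H/Z$ is cyclic. Then $H$ is abelian, which is a
contradiction.

Next we claim that $G_1=Z$. Otherwise, by (i), the group $G_1/Z$ has a
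non-abelian simple direct factor $T$. It acts faithfully on $\End(V)$ by
conjugation. Every element of $G_1$ is a scalar multiple of the image of
an element of $S$, so all eigenvalues of elements of $T$ on $\End(V)$ have
order at most $4L^4$.

Being a quotient of $G$, the group $T$ has no proper subgroup of index at
most $L^{C_0}$. An alternating group of order at most $2^L$ has degree at
most $L$. So if $C_0$ is large, then $T$ is a large group of Lie type, and
Lemma~\ref{l:simple} provides $Q$, $X$, and $t$ with $(Q-1)/2>4L^4$.

If $p\nmid Q$, then $X$ has a non-trivial weight on $\End(V)$. The orbit
of this weight under $t$ has at least $(Q-1)/2>L^2$ elements, which is
impossible. If $p\mid Q$, then $X$ lifts uniquely to a $p$-subgroup of
$G_1$, because $p\nmid|Z|$. The elements $x-1$, with $x$ in this subgroup,
span a non-zero nilpotent subalgebra $I$ of $\End(V)$. The map $x\mapsto
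x-1+I^2$ makes $I/I^2$ a non-zero $t$-equivariant quotient of
$X\otimes_{\F_p}\F$. So $t$ has an eigenvalue of order at least $(Q-1)/2$
on $\End(V)$, which is again impossible.

Thus $G_1$ is abelian and generated by elements of order at most $2L^2$.
Since $G$ has no quotient of prime order at most $2L^2$, we conclude that
$G_1=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:theta}]
Let $M\ne0$ be a cyclotomic section of level $n$ with respect to $a\in G$.
It maps onto a field whose characteristic $\ell$ divides $|G|$. In this
field the order of $\zeta_n$ is the part of $n$ coprime to $\ell$, and it
divides the order of $a$. So every prime divisor of $n$ divides $|G|$, and
$\phi(n)\ge p-1$. This proves (i).

In (ii) we have $(1-\zeta_n)^cM=0$. The element $1-\zeta_n$ is a unit
unless $n$ is a power of a prime $\ell$, and then its norm is $\ell$.
Hence $|M|^{1/\phi(n)}\le\ell^{c/(\ell-1)}\le p^{c/(p-1)}$.

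Part (iii) follows from Lemma~\ref{l:degree}\,(i) and
Theorem~\ref{t:Dona}.
\end{proof}

\section{The commutator subgroup, III: Short words}\label{s:III}

Fix generators $a_1,\dots,a_s$ of $G$. Let $b:=2$ if $G$ has large degree,
and $b:=\lceil\beta\rceil$ otherwise. Put
$$
\eps:=1/(bL^{13}),\qquad J':=L+\Delta L^{15},\qquad T:=L+LJ' .
$$
Both $1/\eps$ and $T$ are at most $\Theta^C$. A character $\xi$ is
\emph{small} on a set $Y$ if $\|\xi(y)\|\le\eps$ for all $y\in Y$. We say
that $Y$ \emph{separates} a subgroup $H$ if $Y$ generates $H$ and no
non-zero character of $H$ is small on $Y$.

\begin{lemma}\label{l:inv}
Let $H$ be the normal closure of a set $Z\seq G$. If no non-zero
$G$-invariant character of $H$ is small on $Z$, then $Z^{B_T}$ separates
$H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:chain}, the set $Z^{B_j}$ generates $H$ for every
$j\ge L$. Suppose that some non-zero character is small on $Z^{B_T}$. Let
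$G$ act on the character group $\widehat H$ by $(x\xi)(y):=\xi(y^x)$, and
put
$$
\nu_j(\xi):=\max_{y\in Z^{B_j}}\|\xi(y)\|,\qquad
\mu_j:=\min_{\xi\ne0}\nu_j(\xi).
$$
Then $2^{-L}\le\mu_L\le\dots\le\mu_T\le\eps$. So there is $j$ with $L\le
j\le T-J'$ and $\mu_{j+J'}\le2\mu_j$. Choose $\xi\ne0$ with
$\nu_{j+J'}(\xi)=\mu_{j+J'}$. This character is small on $Z$, and we shall
reach a contradiction by showing that it is invariant.

Evaluation on $Z^{B_j}$ embeds $\widehat H$ in a torus, with norm $\nu_j$.
Its non-zero elements have norm at least $\mu:=\mu_j$, while
\begin{equation}\label{e:orbit}
  \nu_j(x\xi)\le2\mu\qquad(x\in B_{J'}).
\end{equation}

\smallskip\noindent\emph{Case 1: $G$ does not have large degree.} A
section of $\widehat H$ is the character group of a section of $H/H'$.
Since $\Z[\zeta_o]$ is a Dedekind domain, each of its finite quotients is
isomorphic, as a module, to its character group. So the cyclotomic
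sections of $\widehat H$ of level $o$ have order at most $b^{\phi(o)}$. By
\eqref{e:orbit} and Lemma~\ref{l:short}\,(ii), every $a_i$ fixes $\xi$.

\smallskip\noindent\emph{Case 2: $G$ has large degree.} Let $U$ be the
group generated by the characters $x\xi$ with $x\in B_L$. It is a
$G$-module by Lemma~\ref{l:chain}. If $a\in B_\Delta$, then by
\eqref{e:orbit} we can apply Lemma~\ref{l:short}\,(i) to $a$ and each of
these generators. So the eigenvalues of $a$ on the composition factors of
$U$ are roots of cyclotomic polynomials of levels $o$ with $\phi(o)\le L$.
In particular, their orders are at most $2L^2$.

The set $B_\Delta$ generates $G$, and it meets every coset of $R$ by
Lemma~\ref{l:degree}\,(i). After extending scalars,
Lemma~\ref{l:degree}\,(ii) shows that all composition factors of $U$ are
trivial. Hence $G$ induces an $\ell$-group on the $\ell$-primary component
of $U$, for each prime $\ell$. This group is trivial if $\ell\le L+1$.

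Now let $M\ne0$ be a cyclotomic section of $U$ of level $o$ with respect
to some $a_i$. As $1-\zeta_o$ acts nilpotently on $M$, the level is a
power of a prime $\ell$, and $M$ is an $\ell$-group. If $\ell\le L+1$,
then $(1-\zeta_o)M=0$, so $|M|\le\ell\le2^{\phi(o)}$. If $\ell>L+1$, then
$|M|\le2^L\le2^{\phi(o)}$. Thus Lemma~\ref{l:short}\,(ii) applies to $U$,
and again every $a_i$ fixes $\xi$.
\end{proof}

Let $N_1,\dots,N_s$ be positive integers, and define $N$ and $W$ as in
\eqref{e:W}. Give the letters $a_i^{\pm1}$ \emph{weight} $1/N_i$, and let
the weight of a word be the sum of the weights of its letters. A word is
\emph{balanced} if every $a_i$ has exponent sum zero in it.

\begin{proposition}\label{p:short}
Every element of $G'$ is the value of a balanced word of weight at most
$\Theta^C\tau$, where $\tau:=1/N+\sqrt{W/N}$.
\end{proposition}

\begin{proof}
Put $R_0:=E\cap R$, and consider the normal series
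\begin{equation}\label{e:series}
  G'\ge G''\ge\dots\ge E\ge R_0\ge R_0'\ge\dots\ge1 .
\end{equation}
By Theorem~\ref{t:Gl} it has at most $C\log L$ terms. We construct a
separating set for each term. Say that a set has \emph{cost} at most
$\kappa$ if its elements are values of balanced words of weight at most
$\kappa$.

\smallskip\noindent\emph{The first term.} Put $t_i:=\lfloor\tau
N_i\rfloor$, so that $t_i\ge1$ and $t_i\ge\tau N_i/2$. Let $Z$ consist of
the commutators $[a_i^t,a_j^{t'}]$ with $1\le t\le t_i$ and $1\le t'\le
t_j$. Its normal closure is $G'$. Let $\eta$ be a $G$-invariant character
of $G'$ which is small on $Z$. By invariance, $\eta([x,y])$ is a character
of $G$ in each variable.

If $\|t\theta\|\le\delta<1/3$ for $t=1,\dots,t_0$, then
$\|\theta\|\le\delta/t_0$. Using this twice, we obtain
$$
\|\eta([a_i,a_j])\|\le\frac\eps{t_it_j}\le\frac{4\eps}{\tau^2NN_j}.
$$
By the definition of $W$, for all $y\in G$ we therefore have
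$$
\|\eta([a_i,y])\|\le\frac{4\eps W}{\tau^2N}\le4\eps<\frac13 .
$$
A non-zero character takes a value of norm at least $1/3$. So
$\eta([a_i,y])=0$ for all $i$ and $y$, and $\eta=0$. By Lemma~\ref{l:inv},
the set $Z^{B_T}$ separates $G'$. Its cost is at most $(4+2T)\tau$.

\smallskip\noindent\emph{From $H$ to $H'$.} Let $H\trianglelefteq G$ be
separated by a set $Y$ of cost at most $\kappa$. The set
$Z:=\{[x,y]\colon x,y\in Y\}$ has normal closure $H'$. Let $\eta$ be a
$G$-invariant character of $H'$ which is small on $Z$. For $x\in Y$ the
map $y\mapsto\eta([x,y])$ is a character of $H$ which is small on $Y$, so
it vanishes. Hence $\eta$ vanishes on $Z$, and $\eta=0$. Thus $Z^{B_T}$
separates $H'$, at cost at most $4\kappa+2T\tau$.

\smallskip\noindent\emph{From $E$ to $R_0$.} Let $E$ be generated by a set
$Y$ of cost at most $\kappa$. Choose coset representatives $\sigma(q)\in
E$ for $q\in E/R_0$, with $l_Y(\sigma(q))\le\Delta$ and $\sigma(1)=1$. Let
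$Z$ consist of the elements
$$
z(q,q'):=\sigma(q)\sigma(q')\sigma(qq')^{-1}
\quad\text{and}\quad y\,\sigma(yR_0)^{-1}\quad(y\in Y).
$$
Modulo the normal closure of $Z$, the map $\sigma$ becomes a surjective
homomorphism. So this normal closure is $R_0$.

Let $\eta$ be a $G$-invariant character of $R_0$ which is small on $Z$,
and let $c(q,q')$ be the real lift of $\eta(z(q,q'))$ of absolute value at
most $\eps$. The cocycle identity for $c$ holds modulo $1$. It has four
terms and $4\eps<1$, so it holds in $\R$. As $E/R_0$ is finite, there is a
real function $f$ with $c(q,q')=f(q)+f(q')-f(qq')$. Then
$$
x\sigma(q)\mapsto\eta(x)+f(q)\qquad(x\in R_0)
$$
is a character of $E$ extending $\eta$. But $E$ is perfect, so $\eta=0$.
Thus $Z^{B_T}$ separates $R_0$, at cost at most $3\Delta\kappa+2T\tau$.

\smallskip
Each step of the second kind multiplies $\kappa+T\tau$ by at most $4$, and
a step of the third kind occurs only once. So every term of
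\eqref{e:series} has a separating set of cost at most $\Theta^C\tau$. With
respect to these sets, the factors $H/H'$ have diameter at most $\lceil
L^4/\eps^2\rceil$ by Lemma~\ref{l:cover}, and $E/R_0$ has diameter at most
$\Delta$. Every element of $G'$ is a product of one representative from
each factor, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:each}]
Apply Proposition~\ref{p:short} to the elements of $A$, with all $N_i$
equal to $1$. Then $W=d$ and $\tau=1+\sqrt d$.
\end{proof}

\section{Rearrangements}\label{s:rearr}

We now trade balanced words, which contain inverses, for rearrangements of
a positive word.

\begin{proof}[Proof of Theorem~\ref{t:rearr}]
By Proposition~\ref{p:short} and the hypothesis on $N$, every element of
$G'$ is the value of a balanced word of weight at most $1/(32L)$.

Let $e_1,\dots,e_s$ be the standard basis of $\Z^s$, and let $\cP$ be the
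submonoid of $G\times\Z^s$ generated by the elements
$\tilde a_i:=(a_i,e_i)$. For a vector $n=(n_1,\dots,n_s)$ of non-negative
integers put $\cP_n:=\{x\colon(x,n)\in\cP\}$. This is the set of values of
the rearrangements of $a_1^{n_1}\dotsm a_s^{n_s}$. It is a non-empty
subset of a coset of $G'$. Define a probability measure $\omega$ on $\cP$
by making $\omega(x,n)$ proportional to
$$
\exp\Big(-8L\sum_{i=1}^s n_i/N_i\Big).
$$

Left multiplication by $\tilde a_i$ maps $\cP$ injectively into itself and
multiplies all masses by $e^{-8L/N_i}$. So the translate
$\tilde a_i\omega$ is $\omega$ conditioned on a set of measure
$e^{-8L/N_i}$, and its total variation distance from $\omega$ is at most
$8L/N_i$. This distance is invariant under translations. By the triangle
inequality, $(g,0)\omega$ is within $1/4$ of $\omega$ for every $g\in G'$.
In particular,
$$
\omega\{(x,n)\colon gx\notin\cP_n\}\le1/4\qquad(g\in G').
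$$
Averaging over $g$, we see that $1-|\cP_n|/|G'|$ has mean at most $1/4$.
Hence $|\cP_n|>|G'|/2$ with probability at least $1/2$.

Since $1\le|\cP_n|\le|G'|$, the distribution of $n$ is at most $|G'|$
times a product of geometric distributions. The probability that
$n_i>N_i/2$ for some $i$ is therefore at most
$$
s\,|G'|\,e^{-4L}\le4^Le^{-4L}<1/2 .
$$
So there is $n$ with $|\cP_n|>|G'|/2$ and $2n_i\le N_i$ for all $i$. The
product of two subsets of $G'$, each containing more than half of its
elements, is $G'$. Consequently $\cP_n\cP_n$ is a full coset of $G'$. It
remains to append the unused letters in any order.
\end{proof}

\section{The absolute diameter}\label{s:abs}

In this section $D:=\sum_{i=1}^r\lfloor m_i/2\rfloor$, and
$A_0=\{a_1,\dots,a_s\}$ is a generating set of $G$ which is minimal under
inclusion. Thus $r\le s\le L$. Let $n_j$ be the order of $\bar a_j$ modulo
$\langle\bar a_1,\dots,\bar a_{j-1}\rangle$, and put $h_j:=\lfloor
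n_j/2\rfloor$. We number the generators so that each $n_j$ in turn is as
large as possible. Then $n_1\ge\dots\ge n_s$, and every element of $\oG$
has a representation
\begin{equation}\label{e:box}
  \sum_{j=1}^s\lam_j\bar a_j\qquad\text{with}\quad|\lam_j|\le h_j .
\end{equation}
Let $(M_1,\dots,M_s):=(m_r,\dots,m_1,1,\dots,1)$.

\begin{lemma}\label{l:type}
Either $n_j=M_j$ for all $j$, in which case $\sum h_j=D$, or else
$\sum h_j\le D+L/2-m_1/14$.
\end{lemma}

\begin{proof}
The group $\langle\bar a_1,\dots,\bar a_j\rangle$ has order $n_1\dotsm
n_j$ and rank at most $j$, so its order divides $M_1\dotsm M_j$. Put
$\delta_j:=\log(M_j/n_j)$. Then each partial sum $\delta_1+\dots+\delta_j$
is either zero or at least $\log2$, and the full sum is zero. Partial
summation gives $\sum n_j\delta_j\ge0$, whence
$$
\sum_j(M_j-n_j)\ge\sum_j(M_j-n_j-n_j\delta_j)
 =\sum_jM_j\big(1-(1+\delta_j)e^{-\delta_j}\big).
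$$
All terms on the right are non-negative. If $j$ is the first index with
$\delta_j\ne0$, then $\delta_j\ge\log2$ and $M_j\ge m_1$, so the $j$th
term is at least $m_1/7$. The claim follows, as $\sum M_j\le2D+L$.
\end{proof}

\begin{lemma}\label{l:length}
There is an integer $K\le\Theta^C$, depending only on $G$, such that
whenever $g\in G$ and $\bar g=\sum\lam_j\bar a_j$ with $\lam_j\in\Z$, we
have
$$
l_{A_0}(g)\le\sum_{j=1}^s\max\{|\lam_j|,\ h_j-3,\ 2K\}.
$$
\end{lemma}

\begin{proof}
Inverting some generators, we may assume that all $\lam_j$ are
non-negative. Put $N_j:=\max\{\lam_j,\lceil h_j/4\rceil,K\}$. By
\eqref{e:box} we have $W\le4L$. So Theorem~\ref{t:rearr} applies for a
suitable $K$ with $4\le K\le\Theta^C$. It shows that
$g\prod_ja_j^{N_j-\lam_j}$ is the value of a rearrangement of
$\prod_ja_j^{N_j}$. Hence
$$
l_{A_0}(g)\le\sum_j(2N_j-\lam_j)\le\sum_j\max\{\lam_j,\ h_j/2+2,\ 2K\}.
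$$
Finally, $h_j/2+2\le\max\{h_j-3,7\}$.
\end{proof}

Applying the last lemma to the representations \eqref{e:box}, we get
\begin{equation}\label{e:crude}
  \diam_{A_0}(G)\le\sum_jh_j+2KL .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:all}]
The lower bound is \eqref{e:lower}. Every generating set contains a
minimal one, so the upper bound follows from \eqref{e:crude} and
Lemma~\ref{l:type}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Let $G$ be nilpotent. By hypothesis we may assume that $m_1>35KL$. In the
second case of Lemma~\ref{l:type}, inequality \eqref{e:crude} gives
$\diam_{A_0}(G)<D$.

Consider the first case. As $G'$ lies in the Frattini subgroup, the
minimality of $A_0$ implies that no $n_j$ equals $1$. So $s=r$, and
$h_j-3\ge2K$ for all $j$. Lemma~\ref{l:length} now reads
\begin{equation}\label{e:fine}
  l_{A_0}(g)\le\sum_{j=1}^r\max\{|\lam_j|,\ h_j-3\}
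  \qquad\text{whenever}\quad\bar g=\sum_{j=1}^r\lam_j\bar a_j .
\end{equation}
Together with \eqref{e:box} this gives $\diam_{A_0}(G)\le\sum h_j=D$.
Hence $\diam(G)=D$.

Conversely, suppose that $G$ is not nilpotent. Then it has a maximal
subgroup $H$ which is not normal, so that $G'\not\le H$ and $HG'=G$. Lift
a standard generating set of $\oG$ to a set $B\seq H$, and put $A:=B\cup
G'$. Some coset of $G'$ has length $D$ in $\oG$, and it contains an
element $g\notin H$. A word for $g$ needs at least $D$ letters from
$B\cup B^{-1}$ and at least one letter from $G'$. So $\diam(G)>D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:extremal}]
If (ii) holds, then $A$ generates $G$, because $G'$ lies in the Frattini
subgroup. Also $\diam_A(G)\ge\diam_B(\oG)=D$, and (i) follows from
Theorem~\ref{t:exact}.

Assume (i). Choose $g$ with $l_A(g)=D$ and a minimal generating set
$A_0\seq A$. By the preceding proof we have $s=r$ and $n_j=M_j$ for all
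$j$, and \eqref{e:fine} holds. In a representation \eqref{e:box} of
$\bar g$ we must therefore have $|\lam_j|=h_j$ for all $j$. After
inverting some generators,
$$
\bar g=h_1\bar a_1+\dots+h_r\bar a_r .
$$

\noindent\emph{Assertion. The set $B:=\{\bar a_1,\dots,\bar a_r\}$ is
standard.} We must show that $n_j\bar a_j=0$ for all $j$. Let $j$ be the
first index for which this fails. Then $F:=\langle\bar a_1,\dots,\bar
a_{j-1}\rangle$ is the direct sum of the groups $\langle\bar a_i\rangle$,
of orders $n_i$, with $i<j$. Multiplication by $n_j$ has an image of order
$\prod_{i<j}(n_i/n_j)$ both on $F$ and on $\oG$, so these images coincide.
Hence
$$
n_j\bar a_j=\sum_{i<j}c_i\bar a_i,\qquad 0\le c_i<n_i,\quad n_j\mid c_i,
$$
and not all $c_i$ vanish. In the representation of $\bar g$ we may thus
replace $h_j$ by $h_j-n_j$, provided that we replace $h_i$ by
$h_i+c_i-n_i$ whenever $c_i\ne0$. The first new coefficient has absolute
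value at most $h_j+1$. The others have absolute value at most
$h_i+1-n_j\le h_i-3$. Now \eqref{e:fine} gives $l_A(g)\le D-2$, a
contradiction.

\smallskip\noindent\emph{Assertion. We have $\oA\seq B^\pm$.} Suppose that
$x\in A$ and $\bar x\notin B^\pm$. Write $\bar x=\sum c_i\bar a_i$ with
$|c_i|\le h_i$. The image of $gx^{-t}$ has coordinates $h_i-tc_i$, which
we reduce modulo $n_i$ to residues of least absolute value.

If $|c_i|\ge2$ for some $i$, let $t=\pm1$ be the sign of $c_i$. Then
\eqref{e:fine} gives $l_A(gx^{-t})\le D-2$. Otherwise there are two
indices $i\ne k$ with $|c_i|=|c_k|=1$, and we take $t:=2c_i$. The $i$th
coordinate becomes $h_i-2$, and the $k$th has absolute value at most
$h_k-1$. So $l_A(gx^{-t})\le D-3$. In both cases $l_A(g)\le D-1$, a
contradiction.

\smallskip
The two assertions give (ii). The largest sets satisfying (ii) are the
full pre-images of the sets $B^\pm$, which have $(2r+1)|G'|$ elements.
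\end{proof}

\begin{proof}[Explanation of Example~\ref{x:sharp}]
(i) Let $p^n$ be the least power of $p$ with $p^n\ge3^p$, and let
$G:=\big(\Z[\zeta_p]/(1-\zeta_p)^{n-1}\big)\rtimes\langle\zeta_p\rangle$.
This group has order $p^n$ and two generators, and $\diam(\oG)=p-1$. There
are fewer than $3^p$ reduced words of length at most $p-1$ in two letters.

(ii) Let $x$ and $y$ be involutions generating the dihedral group $H$ of
order $2^{c+1}$. Let $G\le H\times\Z_m^2$ be generated by $(x,e_1)$ and
$(y,e_2)$. Then $G$ has class $c$ and $\oG\cong\Z_m^2$, while
$\diam(G)\ge\diam_{\{x,y\}}(H)=2^c>m$.

(iii) Take a generator of each factor. An element of $\Z_q$ of length at
most $\rho$ is a combination of $p$ fixed elements, with integer
coefficients of absolute value at most $\rho$. So the diameter $\rho$
satisfies $(2\rho+1)^p\ge q$.
\end{proof}

\end{document}
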